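# Rotating survey samples without changing the sampling design

Claude

*Autonomous unpublished manuscript*

## Abstract

Statistical agencies coordinate successive samples so that the response burden is spread over the population. Ideally each unit is selected systematically over time, but this ideal conflicts with fixed sample sizes, changing strata and the free choice of a design on each occasion. We show that the conflict vanishes as the inclusion probabilities become small. We give a coordination scheme that reproduces every prescribed design exactly and needs no knowledge of future designs. Its performance is measured by the excess of a unit's expected number of repeat selections over the smallest possible value, in any window of consecutive occasions. For stratified simple random sampling with strata of at least $N$ units, the excess is at most $5/\sqrt N$. For conditional Poisson and Sampford sampling with inclusion probabilities at most $\varepsilon$, it is at most $6\sqrt\varepsilon$. Both rates are optimal. For arbitrary negatively associated designs of fixed size, it is $O(\varepsilon^{1/3}\log^{2/3}(1/\varepsilon))$. When cumulative inclusion probabilities stay below one by a fixed margin and $\varepsilon$ is polylogarithmically small in the population size, such samples can be made pairwise disjoint with high probability. For cluster designs the excess need not vanish.

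## 1 Introduction

Business registers and address frames serve many surveys. If the samples are drawn independently, some units are selected repeatedly while comparable units are never contacted. Negative coordination introduces dependence between the samples to prevent this. It should leave the design of each survey intact, because weights and variance estimators are computed from that design.

For Poisson sampling the problem has an exact solution. Each unit receives a permanent random number, and its selection interval moves around the unit circle [1, 2]. Its selection history is then a systematic sample over time, but the sample sizes are random.

Fixed sizes are harder. Keyfitz [3] controlled the overlap of two one-per-stratum samples, and Ohlsson [4] coordinated such samples using exponential random numbers. Cotton and Hesse [5] and Rivière [6] permuted random numbers between occasions while preserving stratified simple random sampling. Matei and Tillé [7] studied when the overlap bounds for two given designs are attainable, and Grafström and Matei [8] proposed methods for conditional Poisson samples. Nedyalkova, Qualité and Tillé [9] placed rotation methods in a common framework. They identified an antagonism between good rotation and control of the cross-sectional design, and proposed a compromise between the two.

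A related literature on online correlated selection chooses one element per round [10–13]. Its guarantees often cover arbitrary sets of rounds, which ours do not, but it does not address prescribed joint designs. The bounds known to us also leave a constant probability of missing an element whose cumulative selection probability is one. For example, the multiway bound in [11], which concerns windows starting at the first round, gives about $0.19$.

To our knowledge, it has remained open whether a long and unforeseen sequence of prescribed fixed-size designs can be rotated almost systematically, and what the unavoidable loss is. We make four contributions. First, we construct a scheme that preserves any fixed-size design exactly. Second, we determine the optimal order of the loss for stratified simple random, one-per-stratum, conditional Poisson and Sampford designs. Third, we prove that the loss vanishes for all negatively associated designs. Lastly, we show that some restriction on dependence is necessary.

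Several ingredients are known. Exponential races are standard in sampling [4]. Keeping a random state exactly stationary is the principle of the online discrepancy algorithm of Liu, Sah and Sawhney [14]. Our analysis uses a forward–backward martingale decomposition in the manner of Lyons and Zheng [15], and our random strata are a tilted version of those of Rao, Hartley and Cochran [16].

Section 2 presents the scheme and treats the simplest designs, and Section 3 treats complex designs. Section 4 gives lower bounds, Section 5 gives two examples, and Section 6 discusses limitations. All proofs are in the Appendix.

## 2 Methods for coordinating samples with prescribed designs

### 2.1 Definitions and assumptions

Let $U$ be a finite population. On occasion $t$ it is divided into strata, and a fixed-size design is prescribed in each stratum, independently across strata. Write $S_t$ for the resulting sample and $\pi_{it}=P(i\in S_t)$. Strata, sample sizes and probabilities may change arbitrarily between occasions, and units out of scope have $\pi_{it}=0$. The sequence of designs does not depend on the realized samples.

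A coordination scheme is *exact* if each $S_t$ has its prescribed distribution. It is *online* if it draws $S_t$ without knowing later designs.

For a unit $i$ and a window $W$ of consecutive occasions, define the selection count and the *load* by
$$
C=\sum_{t\in W}1\{i\in S_t\},\qquad L=E(C)=\sum_{t\in W}\pi_{it}.
$$
The expected number of repeat selections, $E(C-1)^+$, is at least $(L-1)^+$ under every exact scheme. We call the difference the *excess*. Since $(C-1)^+=C-1+1\{C=0\}$, it satisfies
$$
\Delta_i(W)=E(C-1)^+-(L-1)^+=P(C=0)-(1-L)^+ . \tag{1}
$$
Thus the excess bounds the probability of a repeat when $L\le1$, and equals the probability of being missed when $L\ge1$. Systematic rotation has zero excess in every window. Independent samples with small inclusion probabilities have excess close to $1/e$ at $L=1$.

### 2.2 Drawing a sample and recycling the random numbers

Consider one stratum, with a design of size $n$. Let $w=(w_1,\dots,w_n)$ be a sample from this design listed in uniformly random order, and put
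$$
x_k(j)=P(w_k=j\mid w_1,\dots,w_{k-1}).
$$
A *record* is a pair $R=(w,T)$, where $T=(T_1,\dots,T_n)$ consists of independent standard exponential *times*, independent of $w$. Its sample is $S(R)=\{w_1,\dots,w_n\}$. The *exposure* of unit $j$ is
$$
H_j(R)=\sum_{k=1}^n x_k(j)T_k .
$$
For a vector $Z$ indexed by the stratum, define
$$
(R\oplus Z)_j=H_j(R)+1\{j\notin S(R)\}\,Z_j .
$$

A record can be *extracted* from a vector $Z$ of independent standard exponentials. For $k=1,\dots,n$, let $T_k$ be the minimum of $Z_j/x_k(j)$ over units with $x_k(j)>0$, let $w_k$ be the minimizer, and subtract $x_k(j)T_k$ from every $Z_j$. Finally, give the drawn units fresh exponential values. If $Z^*$ denotes the resulting residual vector, the original vector equals $R\oplus Z^*$.

Each unit carries one number $\xi_j$. Initially these numbers are independent and uniform on $(0,1)$. Fix a *pool size* $K\ge1$. On each occasion, carry out the following steps separately in each stratum, using fresh randomness.

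1. Put $Z^{(0)}_j=-\log(1-\xi_j)$. Extract $K$ records in succession, so that $Z^{(k-1)}=R_k\oplus Z^{(k)}$.
2. Choose $J$ uniformly from $\{1,\dots,K\}$ and select the sample $S=S(R_J)$.
3. Put the unused records back by setting
$$
Z^-=R_1\oplus\big(R_2\oplus\cdots(R_{J-1}\oplus Z^{(J)})\big),\qquad \psi_j=1-e^{-Z^-_j}.
$$
When $J=1$, this means $Z^-=Z^{(1)}$.
4. Form $R'$ from $R_J$ by keeping its ordered sample and drawing fresh times. The new numbers are
$$
\xi_j'=\begin{cases}e^{-H_j(R')},&j\in S,\\ e^{-H_j(R')}\psi_j,&j\notin S.\end{cases}
$$

When inclusion probabilities are small, selected units move to near one and the others drift toward zero. The old times are discarded in step 4, so they are independent of all later samples. This prevents their fluctuations from accumulating systematically.

**Proposition 1.** *For every $K$ and every sequence of designs, the scheme is online and exact. After each occasion, the numbers $(\xi_j)_{j\in U}$ are again independent and uniform.*

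The proof is in Appendix A.1.

### 2.3 Stratified simple random and one-per-stratum designs

For the simplest designs no pool is needed. Let $n_{it}$ be the sample size in the stratum of unit $i$ on occasion $t$. Occasions with $\pi_{it}=0$ are omitted below.

**Proposition 2.** *Take $K=1$. Suppose that, on each occasion in $W$, the stratum of $i$ uses either simple random sampling without replacement or a single draw with arbitrary probabilities. Then*
$$
\Delta_i(W)\le3.5\Big(\sum_{t\in W}\frac{\pi_{it}^2}{n_{it}}\Big)^{1/2}
\qquad\text{and}\qquad
\Delta_i(W)\le5\max_{t\in W}\Big(\frac{\pi_{it}}{n_{it}}\Big)^{1/2}.
$$

The proof is in Appendix A.3. Under simple random sampling, $\pi_{it}/n_{it}$ is the reciprocal of the stratum size. Strata of at least $N$ units therefore give excess at most $5/\sqrt N$, whatever the sampling fractions and however often the strata are redrawn.

## 3 Extending the guarantee to complex designs

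### 3.1 Conditional Poisson and Sampford sampling through random strata

Both designs can be generated by drawing distinct units $(a_1,\dots,a_n)$ with probability proportional to $\prod_k\lambda_{k,a_k}$. Conditional Poisson sampling [17] has $\lambda_{kj}=\lambda_j$ for all $k$. Sampford sampling [18] has $\lambda_{1j}=\pi_j$ and $\lambda_{kj}=\pi_j/(1-\pi_j)$ for $k\ge2$.

On each occasion, draw an auxiliary sequence $(a_1,\dots,a_n)$ from this distribution, independently of everything else. Put $a_k$ in group $k$, and assign every other unit independently and uniformly to one of the $n$ groups. Now apply the scheme with $K=1$, treating the groups as strata. In group $k$, draw one unit with probability proportional to $\lambda_{kj}$.

**Proposition 3.** *This procedure is online and exact. Suppose that, on each occasion in $W$, unit $i$ belongs to a conditional Poisson or Sampford design whose inclusion probabilities are all at most $\varepsilon$. Then $\Delta_i(W)\le6\sqrt\varepsilon$.*

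The proof is in Appendix A.4.

### 3.2 Negatively associated designs through a pool of samples

For a general design, the exposure of an unselected unit depends on which units were selected. That information remains in the updated numbers, so the same fluctuation may recur on later occasions. The pool reduces this recurring part to an average over $K$ independent samples, at the cost of delaying selections slightly.

We assume that, for some $\gamma\ge1$,
$$
P(i\in S_t\mid A\subseteq S_t)\le\gamma\,\pi_{it}
\quad\text{whenever } i\notin A \text{ and } P(A\subseteq S_t)>0. \tag{2}
$$
Every negatively associated design [19] satisfies (2) with $\gamma=1$, because $1\{i\in S_t\}$ and $1\{A\subseteq S_t\}$ are increasing functions of disjoint sets of indicators. Examples include Pareto sampling [20] and determinantal designs [21].

**Proposition 4.** *Suppose that $0<\gamma\varepsilon\le1/e$, and put*
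$$
\ell=\log\frac1{\gamma\varepsilon},\qquad a=(\gamma\varepsilon\ell^2)^{1/3},\qquad K=\lceil6\gamma\ell/a^2\rceil .
$$
*If unit $i$ satisfies (2) and $\pi_{it}\le\varepsilon$ for every $t\in W$, then $\Delta_i(W)\le20a$.*

The proof is in Appendix A.5. The bound does not involve the population size, the sample sizes, the number of occasions or the inclusion probabilities of other units.

### 3.3 Avoiding repeat selections altogether

Repeats become much rarer when the load stays below one by a margin.

**Proposition 5.** *Let $0<u<1$ and $u\varepsilon^{-1/3}\ge64$, and take $K=\lfloor u/(8\varepsilon)\rfloor$. Suppose that unit $i$ satisfies (2) with $\gamma=1$ and $\pi_{it}\le\varepsilon$ for every $t\in W$, and that $L\le1-u$. Then*
$$
P(C\ge2)\le2\exp\{-u\varepsilon^{-1/3}/32\}.
$$
*If these conditions hold for every unit, the samples in $W$ are pairwise disjoint with probability at least $1-2|U|\exp\{-u\varepsilon^{-1/3}/32\}$.*

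The proof is in Appendix A.6. Table 1 collects the bounds on the excess, including the lower bounds of the next section.

**Table 1.** Worst-case excess of exact online coordination.

| Designs | Upper bound | Lower bound |
|---|---|---|
| Stratified simple random, strata of size at least $N$ | $5/\sqrt N$ | $\Omega(1/\sqrt N)$ |
| One per stratum, $\pi_{it}\le\varepsilon$ | $5\sqrt\varepsilon$ | $\Omega(\sqrt\varepsilon)$ |
| Conditional Poisson or Sampford, $\pi_{it}\le\varepsilon$ | $6\sqrt\varepsilon$ | $\Omega(\sqrt\varepsilon)$ |
| Negatively associated, $\pi_{it}\le\varepsilon\le1/e$ | $20\{\varepsilon\log^2(1/\varepsilon)\}^{1/3}$ | $\Omega(\sqrt\varepsilon)$ |
| Arbitrary fixed size, $\pi_{it}\le\varepsilon$ | $1/e$ (independent samples) | $1/5$ |

## 4 Limits of coordination

### 4.1 Can the excess be made smaller?

A single unforeseen change of strata already forces the order obtained in Proposition 2.

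**Proposition 6.** *Let $N$ be a multiple of $2n$, and let $|U|$ be a sufficiently large multiple of $N$. For every exact online scheme, there is a sequence of $N/n$ stratified simple random designs, each taking $n$ units from every stratum of size $N$, on which some unit has excess at least $1/(6\sqrt N)$.*

Here $\sum_t\pi_{it}^2/n_{it}=1/N$, so Proposition 2 is sharp up to a constant for every sample size $n$. When $n=1$, the designs within strata are also conditional Poisson and Sampford designs with $\varepsilon=1/N$. The rate in Proposition 3 is therefore optimal as well.

### 4.2 Can the dependence assumption be dropped?

Small inclusion probabilities alone do not suffice.

**Proposition 7.** *Let $N$ be even, and let $|U|$ be a sufficiently large multiple of $N$. For every exact online scheme, there is a sequence of $N$ designs, each selecting one of $N$ equal clusters uniformly, on which some unit has excess at least $1/5$.*

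Both propositions are proved in Appendix A.7.

## 5 Two examples

### 5.1 A register with changing strata

For simple random sampling of $n$ units from $N$, the scheme with $K=1$ has a short description. Select the $n$ units with the smallest numbers, and let $\tau$ be the largest selected number. Generate $N$ fresh uniforms, and let $\tau'$ be the $n$th smallest. The selected units receive one minus the $n$ smallest fresh values. Every other unit receives
$$
\xi_j'=(1-\tau')\,\frac{\xi_j-\tau}{1-\tau}.
$$
If a unit's strata always contain at least 10,000 units, its probability of a repeat in any window of load at most one is no more than $0.035$.

### 5.2 Disjoint samples of network links

Let $U$ be the edge set of a connected, simple, edge-transitive $d$-regular graph on $v$ vertices. Suppose each sample must be a uniform spanning tree. This design is determinantal [21], with inclusion probabilities below $2/d$. Fix $u\in(0,1)$. If $d/\log^3v\to\infty$, Proposition 5 gives $\lfloor(1-u)d/2\rfloor$ spanning trees that are each exactly uniform and are edge-disjoint with probability tending to one.

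## 6 Discussion

The results have three implications. First, nearly systematic rotation does not require random sample sizes or approximate designs. All inclusion probabilities within an occasion are preserved, so the usual cross-sectional estimators remain valid. Second, storing one number per unit suffices to attain the optimal order of excess for the standard designs. Third, strong positive dependence within a sample, as in cluster sampling with changing clusters, can prevent good rotation under every scheme.

There are also limitations. For general negatively associated designs, we have not determined whether the optimal exponent is $1/3$, $1/2$ or in between. The constants in Propositions 4 and 5 are large, so those results are mainly asymptotic. Implementing them requires the conditional inclusion probabilities of the design. Finally, our guarantees concern consecutive occasions and designs that do not react to earlier samples.

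## Appendix

### A.1 Proof of Proposition 1

Consider draw $k$ of an extraction, conditionally on the earlier draws and times. Suppose the undrawn units have independent standard exponential values. Since $\sum_jx_k(j)=1$, the minimizer has distribution $x_k$ and the minimum is an independent standard exponential. By lack of memory, the residual values of the remaining units are independent standard exponentials, independent of both.

By induction, extraction yields a record $R$ and an independent vector $Z^*$ of independent standard exponentials, with $Z=R\oplus Z^*$. This also gives the converse:

> (⋆) If a record $R$ is independent of a vector $Z^*$ of independent standard exponentials, then $R\oplus Z^*$ consists of independent standard exponentials.

Suppose the current numbers are independent and uniform. Then $R_1,\dots,R_K$ are independent records, so $S(R_J)$ has the prescribed design. Given $J$, the objects $R_1,\dots,R_J,Z^{(J)}$ are independent. Repeated use of (⋆) shows that $\psi$ consists of independent uniforms and is independent of $R_J$.

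Step 4 says that $-\log\xi'=R'\oplus(-\log\psi)$. By (⋆), the new numbers are independent and uniform. Different strata use disjoint coordinates and independent randomness, so their samples and new numbers are independent across strata. Induction over occasions completes the proof. ∎

### A.2 A decomposition used in the upper bounds

Fix a unit $i$ and suppress its index. Occasions with $\pi_t=0$ leave its number unchanged and are omitted from sums. Label the window $1,\dots,m$. Let $\xi_0$ be the unit's number before the window and $\xi_t$ its number after occasion $t$.

If $L>2$, some initial subwindow has load in $[1,2]$, and by (1) its excess is at least that of $W$. For upper bounds on the excess we may therefore assume $L\le2$.

On occasion $t$, let $w^t$ be the ordered sample of the chosen record, and let $\psi_t$ be the unit's value in step 3. Put
$$
D_t=1-e^{-H(R_J)},\qquad D_t'=1-e^{-H(R')},\qquad \delta_t=E(D_t\mid w^t),
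$$
$$
B_t=1\{i\notin S_t\}(D_t-\delta_t)(1-\psi_t),\qquad
F_t=1\{i\notin S_t\}(D_t'-\delta_t)\psi_t .
$$
Let $G_t$ indicate that $i$ belongs to at least one of the $K$ samples in the pool.

Suppose $i\notin S_t$, so that $\xi_t=(1-D_t')\psi_t$. There are two cases.

- If $i$ is in none of $S(R_1),\dots,S(R_{J-1})$, then $Z_i^{(0)}=Z_i^-+H(R_J)$. Hence $\xi_{t-1}=\psi_t+D_t(1-\psi_t)$.
- Otherwise $G_t=1$. Both $Z_i^{(0)}$ and $Z_i^-$ equal the total exposure up to the first record containing $i$, so $\xi_{t-1}=\psi_t$.

Consequently, on $\{i\notin S_t\}$,
$$
\delta_t+B_t+F_t-G_tD_t\ \le\ \xi_{t-1}-\xi_t\ \le\ \delta_t+B_t+F_t. \tag{3}
$$

The times of $R'$ are fresh. Thus $F_t$ has mean zero given everything generated before them, and $(F_t)$ is a martingale difference sequence.

Let $\mathcal G_t$ be generated by the chosen ordered samples on occasion $t$, the whole vector $\psi$ on that occasion, the fresh times in step 4, and all randomness introduced later. By A.1, the times of the chosen record are independent of $\mathcal G_t$. Hence $E(B_t\mid\mathcal G_t)=0$. Moreover, $\xi_m$ and all $B_s$ with $s>t$ are $\mathcal G_t$-measurable. Thus $(B_t)$ is a martingale difference sequence in reverse time.

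Write $F=\sum_tF_t$ and $B=\sum_tB_t$. If constants $v_t$ satisfy $\operatorname{Var}(D_t\mid w^t)\le v_t$ on $\{i\notin S_t\}$, orthogonality gives
$$
E(F\mid\xi_0)=E(B\mid\xi_m)=0,\qquad
E(F^2\mid\xi_0)\le\sum_tv_t,\qquad E(B^2\mid\xi_m)\le\sum_tv_t. \tag{4}
$$

### A.3 Proof of Proposition 2

Put $v_t=\pi_t^2/n_t$ and $\sigma^2=\sum_tv_t$. Condition on an ordered sample that excludes $i$.

For a single draw, $D_t=1-e^{-\pi_tT_1}$. Its mean is $\pi_t/(1+\pi_t)$ and its variance is at most $\pi_t^2$.

For simple random sampling of $n$ from $N$, the exposure is $\sum_{k\le n}T_k/(N-k+1)$. This is distributed as the $n$th smallest of $N$ standard exponentials. Thus $D_t$ has the $\operatorname{Beta}(n,N-n+1)$ distribution, with mean $n/(N+1)$ and variance at most $n/N^2$.

In both cases $\delta_t\ge\pi_t-v_t$, and (4) applies. Since $K=1$, we have $G_t=0$ whenever $i\notin S_t$. Summing (3) on $\{C=0\}$ gives
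$$
\xi_0-\xi_m\ge L-\sigma^2+F+B .
$$
Therefore $C=0$ implies either $-F\ge L-\sigma^2-\xi_0$ or $-B\ge\xi_m$.

Both $\xi_0$ and $\xi_m$ are uniform. The threshold $L-\sigma^2-\xi_0$ is nonpositive with probability at most $(1-L)^++\sigma^2$. For positive thresholds, apply Cantelli's inequality conditionally, using (4). This gives
$$
P(C=0)\le(1-L)^++\sigma^2+2\int_0^\infty\frac{\sigma^2}{\sigma^2+y^2}\,dy
\le(1-L)^++\sigma^2+3.15\sigma .
$$
Hence $\Delta\le3.5\sigma$ when $\sigma\le0.35$, and the bound is trivial otherwise. The second bound follows from $\sigma^2\le2\max_t(\pi_t/n_t)$ for $L\le2$. ∎

### A.4 Proof of Proposition 3

The joint probability of the labelled groups and the auxiliary sequence is proportional to
$$
\prod_{k=1}^n\lambda_{k,a_k}\,1\{a_k\text{ lies in group }k\}.
$$
Given the groups, the $a_k$ are therefore independent, with probabilities proportional to $\lambda_{kj}$ within group $k$. By Proposition 1, the selected sample has the same conditional distribution. This proves exactness.

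The bound is trivial for $\varepsilon>1/36$, so assume $\varepsilon\le1/36$. Normalize the weights so that $\sum_j\lambda_{kj}=n$ for each $k$. We claim that
$$
\lambda_{kj}\le b:=\varepsilon/(1-\varepsilon).
$$
For Sampford sampling this follows from $\sum_j\pi_j=n$ and $\sum_j\pi_j/(1-\pi_j)\ge n$. For conditional Poisson sampling, let $e_r$ be the $r$th elementary symmetric polynomial in the weights other than $\lambda_j$. Then $ne_n\le e_{n-1}\sum_l\lambda_l=ne_{n-1}$. Thus $\pi_j/(1-\pi_j)=\lambda_je_{n-1}/e_n\ge\lambda_j$, proving the claim.

Let $\tilde\pi$ be the inclusion probability of $i$ given the groups, and let $A=\{a_1,\dots,a_n\}$. Then
$$
E\tilde\pi=\pi,\qquad E\tilde\pi^2=E(\tilde\pi\,1\{i\in A\})=\pi\,E(\tilde\pi\mid i\in A).
$$
Condition on an auxiliary sequence with $a_k=i$. Let $V$ be the total weight of the other members of group $k$. Its mean is $\bar v=n^{-1}\sum_{j\notin A}\lambda_{kj}\ge1-b$.

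For $s,c\in[0,1]$ we have $s^c\le1-c(1-s)$. Independence of the assignments therefore gives $E\,s^{V/b}\le\exp\{-(1-s)\bar v/b\}$. Under this conditioning,
$$
E\tilde\pi\le E\frac1{1+V/b}=\int_0^1E\,s^{V/b}\,ds\le\frac b{\bar v}\le\frac{\varepsilon}{1-2\varepsilon}.
$$
Removing the conditioning and summing over the window,
$$
\tilde\sigma^2:=\sum_tE\tilde\pi_t^2\le\frac{2\varepsilon}{1-2\varepsilon}.
$$

The variables $\tilde\pi_t$ are independent. Their sum $\tilde L$ has mean $L$ and variance at most $\tilde\sigma^2$, so $E(L-\tilde L)^+\le\tilde\sigma/2$. Apply Proposition 2 conditionally on all the groups, and then average:
$$
P(C=0)\le E(1-\tilde L)^++3.5\tilde\sigma\le(1-L)^++4\tilde\sigma .
$$
For $\varepsilon\le1/36$, we have $4\tilde\sigma\le6\sqrt\varepsilon$. ∎

### A.5 Proof of Proposition 4

**Moments of the exposure.** We use the argument of the classical energy inequality for increasing processes. Write $x_k=x_k(i)$. By (2),
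$$
E\Big(\sum_{l\ge k}x_l\,\Big|\,w_1,\dots,w_{k-1}\Big)
=P\big(i\in\{w_k,\dots,w_n\}\mid w_1,\dots,w_{k-1}\big)\le\gamma\pi .
$$
Here fixed size ensures that conditioning on the earlier draws is equivalent to conditioning on their membership in the sample. Since $E\,T_k^r=r!$, expanding the power and conditioning successively gives, for integers $p\ge1$,
$$
EH^p=p!\,E\sum_{k_1\le\dots\le k_p}x_{k_1}\cdots x_{k_p}\le p!\,\pi(\gamma\pi)^{p-1},
\qquad EH=\pi. \tag{5}
$$

Put $\eta=\gamma\varepsilon$, so that $\ell\ge1$ and $\eta^{1/3}\le a<1$. From $H-H^2/2\le1-e^{-H}\le H$ and $L\le2$, we obtain
$$
(1-\eta)\pi_t\le ED_t\le\pi_t,\qquad ED_t^2\le2\gamma\pi_t^2,\qquad\sum_tED_t^2\le4\eta. \tag{6}
$$

**Reduction to four error terms.** Let $\bar\delta_t$ and $\bar D_t$ be the averages of $\delta_t$ and $D_t$ over the $K$ possible choices of $J$. Each is an average of $K$ independent, identically distributed variables. Since $J$ is fresh,
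$$
M_t=\delta_t-\bar\delta_t,\qquad M_t'=G_t(D_t-\bar D_t)
$$
are martingale differences. Put $Y=\sum_t(B_t+F_t+M_t-M_t')$. Summing (3) shows that, on $\{C=0\}$,
$$
\xi_0\ge\sum_t\bar\delta_t+Y-\sum_t(\bar D_t-2\pi_t)^+-2\varepsilon\sum_tG_t. \tag{7}
$$
We bound the four terms in order.

*(i)* A nonnegative variable $X$ satisfies $Ee^{-\theta(X-EX)}\le e^{\theta^2EX^2/2}$ for $\theta\ge0$. By (6) and independence within the pool,
$$
E\exp\{-\theta(\bar\delta_t-E\bar\delta_t)/\pi_t\}\le e^{\gamma\theta^2/K}.
$$
Jensen's inequality with weights $\pi_t/L$ gives the same bound for $E\exp\{-(\theta/L)\sum_t(\bar\delta_t-E\bar\delta_t)\}$. No independence between occasions is needed. Since $\sum_tE\bar\delta_t\ge L-2\eta\ge L-2a$, optimizing over $\theta$ gives
$$
P\Big(\sum_t\bar\delta_t<L-3a\Big)\le e^{-Ka^2/(16\gamma)}\le\eta^{3/8}\le a .
$$

*(ii)* Each of the four sequences defining $Y$ is orthogonal, and its $t$th term has second moment at most $ED_t^2$. Thus $\|Y\|_2\le8\sqrt\eta$, and
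$$
P(Y<-5a)\le\frac{64\eta}{25a^2}\le3a .
$$

*(iii)* The inequality $(z-c)^+\le z^2/(4c)$ for $c>0$ gives
$$
E(\bar D_t-2\pi_t)^+\le\frac{\operatorname{Var}\bar D_t}{4\pi_t}\le\frac{\gamma\pi_t}{2K}.
$$
By Markov's inequality, $\sum_t(\bar D_t-2\pi_t)^+$ exceeds $a$ with probability at most $\gamma/(Ka)\le a$.

*(iv)* Given the past and a pool containing $i$, the unit is selected with probability at least $1/K$. Therefore
$$
1\{i\notin S_1\cup\dots\cup S_t\}\,(1-1/K)^{-(G_1+\dots+G_t)}
$$
is a supermartingale starting at one. It follows that
$$
P\Big(C=0,\ \sum_tG_t>K\ell/3\Big)\le e^{-\ell/3}\le a .
$$
Since $K\le7\gamma\ell/a^2$, we also have $2\varepsilon K\ell/3\le5a$.

The four exceptional events have total probability at most $6a$. Outside them, (7) shows that $C=0$ implies $\xi_0\ge L-14a$. Since $\xi_0$ is uniform, $P(C=0)\le(1-L)^++20a$. ∎

### A.6 Proof of Proposition 5

We retain the definitions of $\bar\delta_t$ and $M_t$. Let $Q_t$ be the total exposure of $i$ in the $K$ records on occasion $t$, and put $\rho=u\varepsilon^{-1/3}\ge64$. Then $u/(16\varepsilon)\le K\le u/(8\varepsilon)$.

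Suppose $i$ is selected at $s<t$ and at no occasion between them. Then $\xi_s=1-D_s'$ and $\xi_{t-1}\le Q_t$. The upper bound in (3) gives
$$
1-D_s'-Q_t\le\sum_{s<r<t}(\bar\delta_r+M_r+B_r+F_r).
$$
Since $\sum_rE\bar\delta_r\le L\le1-u$, either $\max_tQ_t>u/2$ or $\Theta\ge u/2$, where
$$
\Theta=\max_rD_r'+\sum_r|\bar\delta_r-E\bar\delta_r|
+\sum_{X\in\{M,B,F\}}\max_{s<t}\Big|\sum_{s<r<t}X_r\Big| .
$$

By (5), the exposure in one record on occasion $t$ satisfies $Ee^{H/(2\varepsilon)}\le1+\pi_t/\varepsilon$. Independence and convexity then give
$$
Ee^{Q_t/(2\varepsilon)}-1\le(\pi_t/\varepsilon)(e^K-1).
$$
Markov's inequality and a union bound yield
$$
P\big(\max_tQ_t>u/2\big)\le\frac{e^K-1}{\varepsilon\,(e^{u/(4\varepsilon)}-1)}
\le\varepsilon^{-1}e^{-u/(8\varepsilon)}\le e^{-\rho/32}.
$$
For the last step, put $z=\varepsilon^{-1/3}\ge\rho\ge64$ and write the preceding expression as $z^3e^{-\rho z^2/8}$.

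To bound $\Theta$, we use Rio's inequality [22]: for martingale differences $d_r$ and $p\ge2$,
$$
\Big\|\sum_rd_r\Big\|_p^2\le(p-1)\sum_r\|d_r\|_p^2 .
$$
Applying (5) at $\lceil p\rceil$ and using $(k!)^{1/k}\le(k+1)/2$ gives $\|H\|_p\le p\pi$. Hence each of $M_r$, $B_r$, $F_r$ and $\delta_r-E\delta_r$ has $p$-norm at most $2p\pi_r$. Also $\sum_r\pi_r^2\le\varepsilon$. We obtain three bounds.

- The first term of $\Theta$ has $p$-norm at most $(\sum_r\|D_r'\|_p^p)^{1/p}\le p\sqrt\varepsilon$.
- The second has $p$-norm at most $2p^{3/2}/\sqrt K\le8p^{3/2}\sqrt{\varepsilon/u}$, by Rio's inequality within each pool.
- Each of the three maxima has $p$-norm at most $8p^{3/2}\sqrt\varepsilon$, by the inequalities of Doob and Rio. For $B$, they are applied in reverse time.

Thus $\|\Theta\|_p\le33p^{3/2}\sqrt{\varepsilon/u}$. Taking $p=\rho/32\ge2$ gives
$$
P(\Theta\ge u/2)\le\{66(p/\rho)^{3/2}\}^p\le e^{-\rho/32},
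$$
because $66/32^{3/2}<1/e$. Adding the two probabilities proves the first assertion. A union bound over units proves the second. ∎

### A.7 Proofs of Propositions 6 and 7

In both constructions, use a fixed partition for the first half of the occasions and one uniformly random partition for the second half. Every unit has total load one, so its excess is its probability of being missed.

After the first half, at least $|U|/2$ units are unselected. Choose a set $A$ of exactly $|U|/2$ of them by a fixed rule. Since the scheme is online, $A$ is independent of the second partition.

For Proposition 6, let $X$ be the number of members of $A$ in a given new stratum. At most $N/2$ units of that stratum are selected in the second half, so at least $(X-N/2)^+$ are missed altogether. As $|U|\to\infty$, the hypergeometric distribution of $X$ tends to $\operatorname{Bin}(N,1/2)$. The expected fraction of missed units is therefore at least
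$$
\frac{E(X-N/2)^+}{N}\longrightarrow\frac14\binom N{N/2}2^{-N}\ge\frac1{4\sqrt{2N}}>\frac1{6\sqrt N}.
$$

For Proposition 7, the fraction of each new cluster lying in $A$ tends in probability to $1/2$, simultaneously for all $N$ clusters. At least $N/2$ clusters are unselected in the second half. The expected fraction of missed units is thus at least $1/4-o(1)$, which exceeds $1/5$ for large $|U|$.

Neither limit depends on the scheme. In each case, averaging shows that some fixed second partition and some unit attain the stated bound. ∎
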